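\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sS}{\mathsf{S}}
\newcommand{\sT}{\mathsf{T}}
\newcommand{\sI}{\mathsf{I}}
\newcommand{\CB}{\mathrm{CB}}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\hotimes}{\mathbin{\hat{\otimes}}}
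\newcommand{\votimes}{\mathbin{\bar{\otimes}}}
\newcommand{\scal}[2]{\left\langle #1 , #2 \right\rangle}

\title{A Short Proof of the Dilation Theorem\\ for Quantum Supermaps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A deterministic quantum supermap is a normal completely positive transformation of quantum operations that sends channels to channels. For operations from a separable von Neumann algebra to the bounded operators on a separable Hilbert space, Chiribella, Toigo and Umanit\`a proved that every such supermap acts by placing its argument between an isometry and a channel. We give a short proof of this theorem in full generality, including minimality of the dilation. The isometry is the Stinespring isometry of an ordinary channel. The final channel is defined by the dilation formula itself, and the Cauchy-Schwarz inequality shows that this definition is consistent. The same argument gives the Radon-Nikodym theorem for supermaps and reduces the normality hypothesis to the normality of one ordinary completely positive map.
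\end{abstract}

\section{Introduction}

\emph{Quantum supermaps} \cite{CDP1,CDP2} describe the ways in which one quantum device can be turned into another. In the Heisenberg picture a device is given by normal completely positive maps, and a device that always succeeds is given by a \emph{quantum channel}, that is, by a single such map which is unital. A supermap acts linearly on these maps and preserves their complete positivity, also in the presence of a spectator system. It is called \emph{deterministic} when the image of every channel is a channel. Supermaps have been applied to the cloning, discrimination and tomography of devices \cite{CDP1}, and to models of their decay in time \cite{HC}.

The structure of deterministic supermaps was found by Chiribella, D'Ariano and Perinotti \cite{CDP1} for full matrix algebras, by comparing two Kraus decompositions of a map on Choi operators. Allen and Verdon \cite{AV} adapted that argument to channels between arbitrary finite dimensional $C^\ast$-algebras. The infinite dimensional theorem is due to Chiribella, Toigo and Umanit\`a \cite{CTU} (see also \cite{CTU2}). It concerns a normal deterministic supermap $\sS$ taking maps $\cE:\cM_1\to\cL(\cK_1)$ to maps $\cM_2\to\cL(\cK_2)$, where the $\cM_i$ are separable von Neumann algebras and the $\cK_i$ are separable Hilbert spaces. Its conclusion is that
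\begin{equation}\label{eq:intro}
[\sS(\cE)](A)=V^\ast\left[(\cE\otimes\cI_\cV)\cF(A)\right]V
\end{equation}
for some isometry $V:\cK_2\to\cK_1\otimes\cV$ and some channel $\cF:\cM_2\to\cM_1\votimes\cL(\cV)$. Read in the Schr\"odinger picture, this is a circuit with three stages:
\begin{enumerate}
\item $V$ encodes the incoming system into $\cK_1$ and a memory $\cV$;
\item the device $\cE$ acts on $\cK_1$;
\item $\cF$ processes the output of the device together with the memory.
\end{enumerate}

The only proof in this generality that we know of is the original one, which takes seven lemmas and an intermediate proposition. It builds two Hilbert spaces by quotient and completion, and a $\ast$-representation on each. It then shows that the first representation is normal and that its space is separable. This settles the case $\cM_1\subset\cL(\cK_1)$ with $\dim\cK_1=\infty$. The general case is reduced to this one by an auxiliary supermap, and the resulting dilation is compressed to a minimal one. Eq.~\eqref{eq:intro} is obtained first for maps with one Kraus operator, and then for the others by a limit.

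The proof given here avoids these steps by means of two observations. First, if $\cM_1$ is represented with infinite multiplicity, then \emph{every} normal completely positive map $\cE$ has a single Kraus operator $E$. The whole content of Eq.~\eqref{eq:intro} is then
\[
\scal{v}{[\sS(\cE)](A)w}=\scal{(E\otimes I_\cV)Vv}{\cF(A)(E\otimes I_\cV)Vw}.
\]
Second, this identity can be used as the definition of $\cF$. Its case $A=I$ involves only $V$, and is solved by the Stinespring isometry of an ordinary channel. The case $A=I$ then controls all the others through the Cauchy-Schwarz inequality. Besides textbook facts, we use two classical theorems on ordinary maps, Theorems \ref{th:Kraus} and \ref{th:Wittstock} below. Both are also used in \cite{CTU}, and no result on supermaps is assumed.

The individual ingredients have earlier sources. The ordinary channel just mentioned corresponds to the \emph{effect map} of \cite{CDP1}, and we obtain it as in Lemmas 1--3 of that paper, by completing an operation to a channel. Starting from the minimal dilation of a marginal is the strategy of Eggeling, Schlingemann and Werner \cite{ESW} for semicausal maps (see \cite{KW,HC} for infinite dimensions). Lemma \ref{lem:pos} and the commutant argument locating the range of $\cF$ come from \cite{CTU}, and we prove both again. The passage from a dominated form to an operator is the method of Arveson's Radon-Nikodym theorem \cite{Arv}, which \cite{CTU} applies to probabilistic supermaps once the dilation theorem is available. Infinite multiplicity is a standard device of operator algebra theory. Our contribution is to combine these ingredients so that no new Hilbert space completion or representation has to be constructed, and no map has to be approximated.

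Sections \ref{sec:prel} and \ref{sec:super} contain the background and the definitions. The dilation theorem is stated and proved in Section \ref{sec:dil}, and a criterion for normality is deduced in Section \ref{sec:normal}. In Section \ref{sec:RN} the same construction is applied to dominated supermaps.

\section{Preliminaries and notations}\label{sec:prel}

Our notation follows \cite{CTU}. Hilbert spaces are complex, nonzero and separable, with the exception of the auxiliary space $\hat\cH$ of Theorem \ref{th:Wittstock}, which is arbitrary. Von Neumann algebras act on separable spaces. Scalar products are linear on the right, and $u^\ast$ is the functional $\scal{u}{\cdot}$. We write $\cL(\cK,\cH)$ for the bounded operators from $\cK$ to $\cH$, $I$ for an identity operator, and $\cI_\cV$ for the identity map of $\cL(\cV)$. The symbols $\hotimes$ and $\votimes$ stand for the algebraic and the von Neumann tensor product, and $\cM^{(n)}:=M_n(\C)\votimes\cM$.

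A linear map $\cE:\cM\to\cN$ is \emph{completely positive} (CP) if the maps $\cI_{\C^n}\otimes\cE$ are all positive, and \emph{completely bounded} if their norms are bounded in $n$. A positive map is \emph{normal} if $A_n\uparrow A$ implies $\cE(A_n)\uparrow\cE(A)$ for sequences of positive operators; by separability, this is the same as weak*-continuity. The space of weak*-continuous completely bounded maps is $\CB(\cM,\cN)$. It contains the cone $\CP(\cM,\cN)$ of normal CP maps, whose unital elements form the set $\CP_1(\cM,\cN)$ of \emph{channels}. We write $\cE\preceq\cF$ when $\cF-\cE\in\CP(\cM,\cN)$. The notation $\cE_n\Uparrow\cE$ means that $0\preceq\cE_1\preceq\cE_2\preceq\dots\preceq\cE$ and that $\cE_n(A)\to\cE(A)$ weak* for every $A$.

Three elementary facts about a von Neumann algebra $\cM\subset\cL(\cH)$ will be used (see \cite{Tak}).
\begin{itemize}
\item[(a)] A linear map $\cE:\cM\to\cL(\cK)$ is CP if $\sum_{i,j}\scal{x_i}{\cE(A_i^\ast A_j)x_j}\geq0$ for all finite families of $A_i\in\cM$ and of $x_i$ in a dense subspace of $\cK$. The reason is that positive elements of $\cM^{(n)}$ are sums of matrices $[A_i^\ast A_j]$.
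\item[(b)] A bounded linear map $\cE:\cM\to\cL(\cK)$ is weak*-continuous if the functionals $\scal{x}{\cE(\cdot)y}$ are, with $x$ and $y$ running over two total subsets of $\cK$. The reason is that the predual $\cM_\ast$ is norm closed in $\cM^\ast$. Here $\cK$ need not be separable.
\item[(c)] An operator on $\cH\otimes\cV$ which commutes with $\cM'\otimes I_\cV$ lies in $\cM\votimes\cL(\cV)$, since its matrix entries in an orthonormal basis of $\cV$ lie in $\cM''=\cM$.
\end{itemize}

\subsection{Two classical theorems}

\begin{theorem}[Kraus \cite{Kraus}; Theorem 4.6 in \cite{EL}]\label{th:Kraus}
Let $\cM\subset\cL(\cH)$ and $\cE\in\CP(\cM,\cL(\cK))$. Then there is $E\in\cL(\cK,\cH\otimes\ell^2)$ with $\cE(A)=E^\ast(A\otimes I_{\ell^2})E$ for all $A\in\cM$.
\end{theorem}

Here $E$ is the column formed by the operators in the usual expression $\cE(A)=\sum_kE_k^\ast AE_k$.

\begin{theorem}[Wittstock, Haagerup, Paulsen; Theorem 8.4 in \cite{Paul}]\label{th:Wittstock}
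Every completely bounded map $\cE:\cM\to\cL(\cK)$ can be written as $\cE(A)=V_1^\ast\pi(A)V_2$, where $\pi$ is a unital $\ast$-representation of $\cM$ on some Hilbert space $\hat\cH$ and $V_1,V_2\in\cL(\cK,\hat\cH)$.
\end{theorem}

Theorem \ref{th:Wittstock} serves only to describe the domain of a supermap. We need the following known consequence, which goes back to Haagerup (cf.~\cite{CTU}), and include a standard argument for it.

\begin{proposition}\label{prop:span}
The cone $\CP(\cM,\cL(\cK))$ spans $\CB(\cM,\cL(\cK))$.
\end{proposition}
\begin{proof}
Write $\cE\in\CB(\cM,\cL(\cK))$ as in Theorem \ref{th:Wittstock}. Compress $\pi,V_1,V_2$ to the closed span of $\pi(\cM)V_2\cK$, and then compress the new triple to the closed span of its set $\pi(\cM)V_1\cK$. Both subspaces are reducing, so $\cE$ is unchanged, and afterwards both sets $\pi(\cM)V_k\cK$ are total. Since
$\scal{\pi(B)V_1u}{\pi(A)\pi(C)V_2v}=\scal{u}{\cE(B^\ast AC)v}$,
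fact (b) shows that $\pi$ is now normal. Polarization gives $\cE=\frac14\sum_{k=0}^3i^k\,(i^kV_1+V_2)^\ast\pi(\cdot)(i^kV_1+V_2)$.
\end{proof}

\subsection{Representations with infinite multiplicity}\label{sec:mult}

For $\cM\subset\cL(\cH)$ and $E,F\in\cL(\cK,\cH)$, let $E^\ast\odot F\in\CB(\cM,\cL(\cK))$ be the map $A\mapsto E^\ast AF$. For $\cE\in\CB(\cM,\cL(\cK))$, let $\cE\otimes\cI_\cV$ be the unique weak*-continuous linear map on $\cM\votimes\cL(\cV)$ that sends $A\otimes B$ to $\cE(A)\otimes B$. In particular,
\begin{equation}\label{eq:amp}
(E^\ast\odot F)\otimes\cI_\cV=(E\otimes I_\cV)^\ast\odot(F\otimes I_\cV).
\end{equation}

We may always replace $\cH$ by $\cH\otimes\ell^2$ and identify $A\in\cM$ with $A\otimes I_{\ell^2}$. The elements of $\cM\votimes\cL(\cV)$ are identified in the same way, up to the order of the factors. These identifications are $\ast$-isomorphisms of von Neumann algebras, so they preserve $\CB$, $\CP$, $\CP_1$, $\Uparrow$ and $\cE\otimes\cI_\cV$. After this replacement we say that $\cM\subset\cL(\cH)$ has \emph{infinite multiplicity}. Then $\dim\cH=\infty$, and Theorem \ref{th:Kraus} takes the form
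\begin{equation}\label{eq:single}
\CP(\cM,\cL(\cK))=\{E^\ast\odot E\mid E\in\cL(\cK,\cH)\}.
\end{equation}
Together with Proposition \ref{prop:span}, Eqs.~\eqref{eq:amp} and \eqref{eq:single} also show that $\cE\otimes\cI_\cV$ always exists, and that it is CP when $\cE$ is.

\section{Quantum supermaps}\label{sec:super}

From now on we fix von Neumann algebras $\cM_1,\cM_2$ and Hilbert spaces $\cK_1,\cK_2$, and consider linear maps
\begin{equation}\label{eq:S}
\sS:\CB(\cM_1,\cL(\cK_1))\to\CB(\cM_2,\cL(\cK_2)).
\end{equation}
Taking matrix entries identifies $\CB(\cM^{(n)},\cN^{(n)})$ with $\CB(M_n(\C),M_n(\C))\hotimes\CB(\cM,\cN)$. Thus $\sI_n\otimes\sS$ is defined, $\sI_n$ being the identity of the first factor.

\begin{definition}[\cite{CTU}]
The map $\sS$ is called
\begin{itemize}
\item[-] \emph{completely positive} if $\tilde\cE\succeq0$ implies $(\sI_n\otimes\sS)(\tilde\cE)\succeq0$, for every $n\geq1$;
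\item[-] \emph{normal} if $\cE_n\Uparrow\cE$ implies $\sS(\cE_n)\Uparrow\sS(\cE)$;
\item[-] a \emph{supermap} if it has both properties;
\item[-] a \emph{deterministic supermap} if, in addition, it sends channels to channels.
\end{itemize}
\end{definition}

\section{Dilation of deterministic supermaps}\label{sec:dil}

Here is the main theorem of \cite{CTU}.

\begin{theorem}[Dilation of deterministic supermaps]\label{th:main}
For a linear map $\sS$ as in Eq.~\eqref{eq:S}, the following are equivalent:
\begin{itemize}
\item[{\rm(i)}] $\sS$ is a deterministic supermap;
\item[{\rm(ii)}] there are a separable Hilbert space $\cV$, an isometry $V:\cK_2\to\cK_1\otimes\cV$ and a channel $\cF\in\CP_1(\cM_2,\cM_1\votimes\cL(\cV))$ such that
\begin{equation}\label{eq:main}
[\sS(\cE)](A)=V^\ast\left[(\cE\otimes\cI_\cV)\cF(A)\right]V\qquad\forall\cE\in\CB(\cM_1,\cL(\cK_1)),\ \forall A\in\cM_2.
\end{equation}
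\end{itemize}
When these conditions hold, one can moreover arrange that
\begin{equation}\label{eq:min}
\cV=\overline{\rm span}\,\{(u^\ast\otimes I_\cV)Vv\mid u\in\cK_1,\ v\in\cK_2\}.
\end{equation}
\end{theorem}

\begin{definition}
A triple $(\cV,V,\cF)$ as in (ii) is a \emph{dilation} of $\sS$. It is \emph{minimal} when it satisfies Eq.~\eqref{eq:min}.
\end{definition}

For the rest of the paper we take $\cM_1\subset\cL(\cH)$ with infinite multiplicity, as Section \ref{sec:mult} allows. Two lemmas precede the proof. The first spells out complete positivity, and the second is the case $A=I$ of Eq.~\eqref{eq:main}.

\begin{lemma}\label{lem:pos}
If $\sS$ is completely positive, then for all $E_i\in\cL(\cK_1,\cH)$, $A_i\in\cM_2$ and $v_i\in\cK_2$, with $i=1,\dots,n$,
\[
\sum_{i,j}\scal{v_i}{[\sS(E_i^\ast\odot E_j)](A_i^\ast A_j)v_j}\geq0.
\]
\end{lemma}
\begin{proof}
Let $D={\rm diag}(E_1,\dots,E_n)$. The normal CP map $D^\ast\odot D$ on $\cM_1^{(n)}$ acts on the $(i,j)$ entry of a matrix by $E_i^\ast\odot E_j$. Hence the CP map $(\sI_n\otimes\sS)(D^\ast\odot D)$ acts on the $(i,j)$ entry by $\sS(E_i^\ast\odot E_j)$. Apply it to the positive matrix $[A_i^\ast A_j]$.
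\end{proof}

\begin{lemma}\label{lem:V}
If $\sS$ is a deterministic supermap, then there are a separable Hilbert space $\cV$ and an isometry $V:\cK_2\to\cK_1\otimes\cV$ which satisfy Eq.~\eqref{eq:min} and
\[
[\sS(\cE)](I)=V^\ast(\cE(I)\otimes I_\cV)V\qquad\forall\cE\in\CB(\cM_1,\cL(\cK_1)).
\]
\end{lemma}
\begin{proof}
Fix a normal state $\omega$ of $\cM_1$. For $B\in\cL(\cK_1)$ put
\begin{equation}\label{eq:Phi}
\cR_B:=\omega(\cdot)B,\qquad\Phi(B):=[\sS(\cR_B)](I).
\end{equation}
We claim that
\begin{equation}\label{eq:marg}
[\sS(\cE)](I)=\Phi(\cE(I))\qquad\forall\cE\in\CB(\cM_1,\cL(\cK_1)).
\end{equation}
By Proposition \ref{prop:span} and scaling, we may assume $\cE\succeq0$ and $B:=\cE(I)\leq I$. Then $\cE+\cR_{I-B}$ and $\cR_B+\cR_{I-B}$ are channels, so their images under $\sS$ agree at $I$. Subtracting gives Eq.~\eqref{eq:marg}.

Next, $\Phi:\cL(\cK_1)\to\cL(\cK_2)$ is a channel. It is unital because $\cR_I$ is a channel. It is normal because $\sS$ is, and $B_n\uparrow B$ implies $\cR_{B_n}\Uparrow\cR_B$. For an isometry $W:\cK_1\to\cH$, Eq.~\eqref{eq:marg} gives $\Phi(B_i^\ast B_j)=[\sS((WB_i)^\ast\odot WB_j)](I)$. So $\Phi$ is CP, by fact (a) and Lemma \ref{lem:pos} with all $A_i=I$.

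Theorem \ref{th:Kraus} now provides an isometry $V:\cK_2\to\cK_1\otimes\ell^2$ with $\Phi(B)=V^\ast(B\otimes I)V$. Let $\cV\subset\ell^2$ be the closed span of the vectors $(u^\ast\otimes I)Vv$. For an orthonormal basis $\{e_k\}$ of $\cK_1$ we have $Vv=\sum_ke_k\otimes(e_k^\ast\otimes I)Vv\in\cK_1\otimes\cV$, so $\ell^2$ may be replaced by $\cV$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
(i) $\Rightarrow$ (ii). Take $\cV$ and $V$ from Lemma \ref{lem:V}, so that Eq.~\eqref{eq:min} holds. On the vector space $\cD:=\cL(\cK_1,\cH)\hotimes\cK_2$, define a linear map $J:\cD\to\cH\otimes\cV$ and, for each $A\in\cM_2$, a sesquilinear form $q_A$ by
\[
J(E\otimes v):=(E\otimes I_\cV)Vv,\qquad q_A(E\otimes v,F\otimes w):=\scal{v}{[\sS(E^\ast\odot F)](A)w}.
\]
The range of $J$ is dense by Eq.~\eqref{eq:min}, since $J(hu^\ast\otimes v)=h\otimes(u^\ast\otimes I_\cV)Vv$ for $h\in\cH$ and $u\in\cK_1$. After expanding elements of $\cD$ into elementary tensors, Lemmas \ref{lem:pos} and \ref{lem:V} say respectively that
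\begin{equation}\label{eq:two}
\sum_{i,j}q_{A_i^\ast A_j}(\phi_i,\phi_j)\geq0\qquad\text{and}\qquad q_I(\phi,\psi)=\scal{J\phi}{J\psi}.
\end{equation}
If $0\leq A\leq I$, the forms $q_A$ and $q_{I-A}=q_I-q_A$ are therefore positive semidefinite, and the Cauchy-Schwarz inequality gives
\begin{equation}\label{eq:CS}
|q_A(\phi,\psi)|^2\leq q_A(\phi,\phi)\,q_A(\psi,\psi)\leq\|J\phi\|^2\,\|J\psi\|^2.
\end{equation}
So $q_A$ descends to a bounded form on the dense subspace $J\cD$, and there is a unique operator $\cF(A)\in\cL(\cH\otimes\cV)$ with
\begin{equation}\label{eq:F}
\scal{J\phi}{\cF(A)J\psi}=q_A(\phi,\psi)\qquad\forall\phi,\psi\in\cD.
\end{equation}
Such elements $A$ span $\cM_2$ and $q_A$ is linear in $A$. Hence Eq.~\eqref{eq:F} defines a linear map $\cF$ on all of $\cM_2$.

By Eq.~\eqref{eq:two} and fact (a), $\cF$ is CP and unital, and in particular bounded. It is normal by fact (b), since every $\sS(E^\ast\odot F)$ is weak*-continuous. For $B\in\cM_1'$ we have $E^\ast\odot BF=(B^\ast E)^\ast\odot F$. Thus, with $\phi=E\otimes v$ and $\psi=F\otimes w$,
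\[
\scal{J\phi}{\cF(A)(B\otimes I_\cV)J\psi}=q_A(\phi,BF\otimes w)=q_A(B^\ast E\otimes v,\psi)=\scal{J\phi}{(B\otimes I_\cV)\cF(A)J\psi}.
\]
By density and fact (c), $\cF(A)\in\cM_1\votimes\cL(\cV)$. So $\cF$ is a channel of the required type.

In view of Eq.~\eqref{eq:amp}, the defining relation \eqref{eq:F} with $\phi=E\otimes v$ and $\psi=E\otimes w$ is Eq.~\eqref{eq:main} for $\cE=E^\ast\odot E$. These maps span $\CB(\cM_1,\cL(\cK_1))$ by Eq.~\eqref{eq:single} and Proposition \ref{prop:span}. Hence $(\cV,V,\cF)$ is a minimal dilation of $\sS$.

(ii) $\Rightarrow$ (i). If $\cE$ is a channel, Eq.~\eqref{eq:main} displays $\sS(\cE)$ as a composition of three channels. Checking on product maps, one finds
\[
[(\sI_n\otimes\sS)(\tilde\cE)](\tilde A)=(I_{\C^n}\otimes V)^\ast\big[(\tilde\cE\otimes\cI_\cV)(\cI_{\C^n}\otimes\cF)(\tilde A)\big](I_{\C^n}\otimes V).
\]
For $\tilde\cE\succeq0$ this is a composition of normal CP maps, so $\sS$ is completely positive. In particular it preserves $\preceq$. Finally, if $\cE_n\Uparrow\cE$ and $0\leq A\leq I$, then
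\[
0\leq[\sS(\cE-\cE_n)](A)\leq[\sS(\cE-\cE_n)](I)=V^\ast\big((\cE(I)-\cE_n(I))\otimes I_\cV\big)V,
\]
and the right-hand side tends weak* to zero. Therefore $\sS(\cE_n)\Uparrow\sS(\cE)$.
\end{proof}

\subsection{An application: a criterion for normality}\label{sec:normal}

Complete positivity of $\sS$ does not imply normality, as an example in \cite{CTU} shows. The proof above locates the only possible obstruction for maps that preserve channels.

\begin{corollary}
Suppose that $\sS$ is completely positive and sends channels to channels. Then $\sS$ is normal if and only if the positive map $\Phi:\cL(\cK_1)\to\cL(\cK_2)$ of Eq.~\eqref{eq:Phi} is normal. In particular, $\sS$ is always normal when $\dim\cK_1<\infty$, whatever $\cM_1$, $\cM_2$ and $\cK_2$ are.
\end{corollary}
\begin{proof}
Normality of $\sS$ entered the proof of (i) $\Rightarrow$ (ii) only once, in Lemma \ref{lem:V}, where it was shown to imply normality of $\Phi$. Conversely, if $\Phi$ is normal, that proof still yields a dilation, and $\sS$ is normal by (ii) $\Rightarrow$ (i).
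\end{proof}

\section{Radon-Nikodym derivatives of supermaps}\label{sec:RN}

The estimate \eqref{eq:CS} needs only an upper bound on $q_I$. For this reason the construction also proves the second theorem of \cite{CTU}, which concerns supermaps dominated by a deterministic one.

\begin{theorem}[Radon-Nikodym theorem for supermaps]
Let $(\cV,V,\cF)$ be a minimal dilation of a deterministic supermap $\sS$. Let $\sT$ be a linear map between the same spaces such that $\sT$ and $\sS-\sT$ are completely positive. Then exactly one map $\cG\in\CP(\cM_2,\cM_1\votimes\cL(\cV))$ satisfies
\begin{equation}\label{eq:RN}
[\sT(\cE)](A)=V^\ast\left[(\cE\otimes\cI_\cV)\cG(A)\right]V\qquad\forall\cE\in\CB(\cM_1,\cL(\cK_1)),\ \forall A\in\cM_2,
\end{equation}
and this map obeys $\cG\preceq\cF$.
\end{theorem}
\begin{proof}
Define $J$ from $V$ as before, and let $q^{\sS}_A$, $q^{\sT}_A$ and $q^{\sS-\sT}_A$ be the forms attached to the three maps. All three satisfy the inequality in Eq.~\eqref{eq:two} by Lemma \ref{lem:pos}, and $q_A^{\sS}(\phi,\psi)=\scal{J\phi}{\cF(A)J\psi}$ by Eq.~\eqref{eq:main}. Hence, for $0\leq A\leq I$,
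\[
0\leq q_A^{\sT}(\phi,\phi)\leq q_A^{\sS}(\phi,\phi)\leq\|J\phi\|^2.
\]
So Eq.~\eqref{eq:CS} holds for $q^{\sT}_A$, and $\scal{J\phi}{\cG(A)J\psi}=q_A^{\sT}(\phi,\psi)$ defines a linear map $\cG$. The arguments following Eq.~\eqref{eq:F}, with unitality omitted, show that $\cG\in\CP(\cM_2,\cM_1\votimes\cL(\cV))$ and that Eq.~\eqref{eq:RN} holds. Applied to $\sS-\sT$, the same construction produces $\cF-\cG$, whence $\cG\preceq\cF$. Finally, Eq.~\eqref{eq:RN} for $\cE=E^\ast\odot F$ prescribes the matrix elements of $\cG(A)$ on the dense subspace $J\cD$, which gives uniqueness.
\end{proof}

\end{document}
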